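\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Generic well-posedness with transported viscosity]{Generic Global
Well-Posedness for the Boussinesq System with Temperature Dependent Viscosity
and Rough Temperature}
\author{Claude}
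\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the periodic Navier--Stokes equations with a viscosity that depends
on a transported temperature. We prove that any bounded initial temperature can
be changed on a set of arbitrarily small measure so that, for a given smooth
initial velocity, the system has a global solution with a bi-Lipschitz flow and
no other Leray solution. It follows that the system is globally well posed in
the energy space for a residual set of data. In dimension two there is no
restriction on the velocity or on the viscosity contrast. In dimension three
the results hold for small critical velocities and small contrast, and also for
arbitrary velocities if the viscosity ranges in $L^p$, $p<4$.
\end{abstract}
\maketitle

\section{Introduction}

When heat conduction and buoyancy are neglected, an incompressible fluid whose
viscosity depends on the temperature obeys
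\begin{equation}\label{sys}
\begin{cases}
\partial_t\theta+\Div(\theta u)=0 & \RR_+\times\TT^d,\\
\partial_tu+u\cdot\nabla u-\Div(2\nu(\theta)Du)+\nabla\Pi=0 & \RR_+\times\TT^d,\\
\Div u=0 & \RR_+\times\TT^d,\\
(\theta,u)_{|t=0}=(\theta_0,u_0) & \TT^d.
\end{cases}
\end{equation}
Here $\TT^d=\RR^d/\mathbb Z^d$ with $d=2$ or $3$, and $Du$ is the symmetric part
of $\nabla u$. We write $\mu=\nu(\theta)$ for the viscosity. Since $\theta$ may
be discontinuous, \eqref{sys} also describes immiscible fluids of equal density
and different viscosities. The basic questions are whether weak solutions are
unique and whether their flow remains regular. We show that both have a positive
answer once $\theta_0$ is modified on a set of arbitrarily small measure.

\subsubsection*{Earlier results on transported viscosities}
In \cite{Lions} P.-L. Lions constructs global finite energy solutions for fluids
with a transported viscosity, and leaves their uniqueness and regularity open,
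even in the plane. In \cite{Des} Desjardins obtains some additional regularity
when $d=2$ and the viscosity is almost constant.

In \cite{DA} De Anna studies \eqref{sys} in $\RR^d$ with a bounded temperature.
He proves global existence for velocities in critical Besov spaces, under a
smallness condition on $\nu-1$ and on the horizontal velocity. He also points
out the obstacle to uniqueness: a merely bounded viscosity gives no Lipschitz
estimate, and hence no Lagrangian coordinates. This obstacle is absent when only
the density is rough, and uniqueness is then known \cite{DM,HSWZ}.

Global unique planar solutions with variable viscosity are obtained by Abidi and
Zhang \cite{AZ}, Paicu and Zhang \cite{PZ}, Gancedo and Garc\'ia-Ju\'arez
\cite{GG}, and Liao and Zimmermann \cite{LZ}. These results need a smallness
condition, and a viscosity that is regular at least along a vector field or an
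interface. The large data problem is recorded as open in \cite{LZ}, and the
uniqueness of weak solutions in \cite{PW}.

Generic uniqueness goes back to Orlicz \cite{Or} for ordinary differential
equations. Fursikov \cite{Fu} solves the three-dimensional Navier--Stokes
equations uniquely for a dense set of forces. Galeati \cite{Ga} shows that the
planar Euler equations are well posed for generic data in $L^2$, starting from
the global existence of smooth solutions. No such starting point is available
for \eqref{sys}, and our main task is to supply one.

\smallskip
Let $H$ be the space of divergence-free fields in $L^2(\TT^d)$ with zero mean,
and $V=H\cap H^1$. We set $L^q_T=L^q((0,T)\times\TT^d)$ for $T\le\infty$. The
centred maximal operator in $x$ is denoted by $M$. The flow of a Sobolev field
is always the DiPerna--Lions flow (see Theorem \ref{DL}).

\begin{definition}
Let $u_0\in H$ and $\nu(\theta_0)\in L^1$. We call $(\theta,u)$ a \emph{Leray
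solution} of \eqref{sys} if
\begin{itemize}
\item[(i)] $u\in L^2(\RR_+;V)$ is weakly continuous in $H$ and $u(0)=u_0$;
\item[(ii)] $\theta(t,X(t,y))=\theta_0(y)$, where $X$ is the flow of $u$;
\item[(iii)] the momentum equation holds against smooth divergence-free test
fields, and for every $t\ge0$
\begin{equation}\label{energy}
\frac12\|u(t)\|_{L^2}^2+2\int_0^t\!\!\int\mu|Du|^2\le\frac12\|u_0\|_{L^2}^2.
\end{equation}
\end{itemize}
\end{definition}
For bounded $\theta$, condition (ii) is equivalent to the transport equation in
the sense of distributions \cite{DL}.

\begin{definition}
A Leray solution with $\mu$ bounded above and away from zero is \emph{Lagrangian
regular} if, for all finite $T$ and $q$, we have $u\in L^q_T$ and
\begin{equation}\label{reg}
\operatorname*{ess\,sup}_{y\in\TT^d}\int_0^T\big(M\nabla u+|\Pi|\big)^2(t,X(t,y))\dd t<\infty,
\end{equation}
where $\Pi=\Delta^{-1}\Div\Div(2\mu Du-u\otimes u)$.
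\end{definition}
Such a solution satisfies \eqref{energy} with equality, because $u\in L^4_T$. By
\eqref{gron} below, the maps $X(t,\cdot)$ are bi-Lipschitz, locally uniformly in
time.

\subsubsection*{Bounded temperatures}
Let $J$ be a compact interval and $\nu:J\to(0,\infty)$ a continuous function.
Let $\Theta$ be the set of measurable functions $\TT^d\to J$, and put $p=1$. We
consider two classes $\Uu$ of initial velocities.
\begin{itemize}
\item[(A)] $d=2$, $\nu$ is arbitrary and $\Uu=H$.
\item[(B)] $d=3$, $|\nu-1|\le c_0$ and $\Uu=\{u_0\in H:\|u_0\|_*\le c_0\}$, where
$c_0$ is a small absolute constant and
$\|u_0\|_*=\|\nabla e^{t\Delta}u_0\|_{L^{5/2}_\infty}+\|e^{t\Delta}u_0\|_{L^5_\infty}$.
\end{itemize}
The norm $\|\cdot\|_*$ is that of the critical Besov space $B^{1/5}_{5/2,5/2}$.
Thus (B) is a periodic and isotropic version of the regime of \cite{DA}.

\subsubsection*{Large velocities in dimension three}
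If the viscosity has no upper bound, no smallness is needed. In this case we
take the viscosity itself as the transported quantity.
\begin{itemize}
\item[(C)] $d=3$, $\nu(\theta)=\theta$,
$\Theta=\{\theta_0\in L^p(\TT^3):\theta_0\ge\mu_*\}$ and $\Uu=H$, where $\mu_*>0$
and $1\le p<4$ are fixed.
\end{itemize}
In all three cases $\Theta\times\Uu$ is a complete metric space for the distance
of $L^p\times L^2$.

\begin{theorem}\label{main1}
Assume (A), (B) or (C). Let $\theta_0\in\Theta$ be bounded, $u_0\in\Uu$ smooth
and $\eta>0$. There is a bounded $\tilde\theta_0\in\Theta$ with
\[
|\{\tilde\theta_0\ne\theta_0\}|+\|\tilde\theta_0-\theta_0\|_{L^p}\le\eta
\]
such that \eqref{sys} with data $(\tilde\theta_0,u_0)$ has a global Lagrangian
regular solution. It is the only Leray solution with these data.
\end{theorem}

\begin{theorem}\label{main2}
Assume (A), (B) or (C). Every datum in $\Theta\times\Uu$ has a Leray solution,
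and there is a dense $G_\delta$ set $\Gg\subset\Theta\times\Uu$ such that, for
$(\theta_0,u_0)\in\Gg$:
\begin{itemize}
\item[(i)] the Leray solution $(\theta,u)$ is unique and satisfies
\eqref{energy} with equality;
\item[(ii)] if $(\theta_n,u_n)$ are any Leray solutions whose data converge to
$(\theta_0,u_0)$ in $\Theta\times\Uu$, then for every finite $T$
\[
\theta_n\to\theta\ \text{ in }C([0,T];L^p),\qquad
u_n\to u\ \text{ in }C([0,T];L^2)\cap L^2(0,T;H^1).
\]
\end{itemize}
Moreover, for every smooth $u_0\in\Uu$, the set
$\{\theta_0:(\theta_0,u_0)\in\Gg\}$ is a dense $G_\delta$ subset of $\Theta$.
\end{theorem}

\begin{remark}
In cases (A) and (B) the modified temperature stays in $J$, so no new material
is introduced. We do not claim uniqueness for every datum, and we claim no
continuity for $\tilde\theta_0$. Case (C) does not decide the regularity problem
for constant viscosity. It says that every smooth initial velocity gives a
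globally regular flow once a suitable, arbitrarily small portion of the fluid is
made more viscous.
\end{remark}

The initial viscosity of each particle is chosen as a function of the strain
that the particle will undergo during its whole life. Particles whose strain
exceeds a threshold all receive the same viscosity $K$, and the energy
inequality shows that they are few. The strain of the other particles is
controlled by definition. Away from those, the equation has constant
coefficients and is regularizing. This prescription is circular, but it defines
a strongly monotone operator and can therefore be solved.

Raising the viscosity where the strain is large is reminiscent of
Ladyzhenskaya's models \cite{La}. Here the equations are unchanged and only the
initial datum is selected. The uniqueness proof uses the good trajectories of
Crippa and De Lellis \cite{CDL} and a solenoidal Lipschitz truncation, in the
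spirit of \cite{AF,BDF}. The need to correct the relative energy when
viscosities differ already appears in the work of Fischer and Hensel \cite{FH}
on sharp interfaces.

Section 2 collects facts on flows and on the heat kernel. Section 3 constructs
the modified datum and its solution, and Section 4 shows that this solution is
Lagrangian regular. Section 5 proves uniqueness and Theorem \ref{main1}.
Section 6 proves Theorem \ref{main2}. Two local lemmas are left to the appendix.

\section{Preliminaries}

Functions on $\TT^d$ are identified with periodic functions, and flows with
their lifts to $\RR^d$. We write $(\nabla v)_{ij}=\partial_jv_i$ and
$(a\otimes b)_{ij}=a_ib_j$, and take divergences row by row. The Leray projector
is $\PP$. On $V$ we have $\|\nabla v\|_{L^2}^2=2\|Dv\|_{L^2}^2$.

\begin{theorem}[DiPerna--Lions \cite{DL}]\label{DL}
Let $b\in L^2(0,T;H^1)$ be divergence free. Up to null sets there is a unique
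map $X$ such that $X(t,\cdot)$ preserves the Lebesgue measure and, for almost
every $y$, $X(\cdot,y)$ is an absolutely continuous integral curve of $b$ issued
from $y$. Each $X(t,\cdot)$ is invertible up to null sets, and
$X(t,\cdot)\circ X(t_0,\cdot)^{-1}$ is the flow starting at time $t_0$. If
fields $b_n$ of the same class converge to $b$ in $L^1_T$, their flows converge
to $X$ in measure, uniformly in time.
\end{theorem}

In particular $f\mapsto f(t,X(t,y))$ is a unitary operator on $L^2_\infty$. It
depends continuously on $X$ in the strong operator topology, and so does its
inverse. We set
\[
N_Xf(y)=\|f(\cdot,X(\cdot,y))\|_{L^2(\RR_+)},\qquad\text{so that}\qquad
\|N_Xf\|_{L^2(\TT^d)}=\|f\|_{L^2_\infty}.
\]

We use the precise representative of $v\in H^1$, and write $v_B$ for its mean
over a ball $B$. The Poincar\'e inequality gives, at all points,
\begin{equation}\label{haj}
|v(x)-v_{B(x,r)}|\le CrM\nabla v(x),\qquad
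|v(x)-v(x')|\le C|x-x'|\big(M\nabla v(x)+M\nabla v(x')\big).
\end{equation}
If $v$ has zero mean, then also $|v|\le CM\nabla v$. Suppose that a field $v$
satisfies
\begin{equation}\label{two}
|v(t,x)-v(t,x')|\le|x-x'|\big(n(t,x)+n(t,x')\big)
\end{equation}
with a Borel function $n\in L^2$. Then $|\nabla v|\le Cn$ almost everywhere
\cite{Ha}. If $z,z'$ are integral curves along which $n$ is integrable,
Gronwall's lemma shows that either $z=z'$, or they never meet and
\begin{equation}\label{gron}
\Big|\log\frac{|z(t)-z'(t)|}{|z(s)-z'(s)|}\Big|
\le\int_s^t\big(n(\tau,z(\tau))+n(\tau,z'(\tau))\big)\dd\tau.
\end{equation}

\begin{lemma}\label{good}
Let $I=[0,T]$ and $u\in L^2(I;V)$, with flow $X$. Let $m\in L^2_T$ be Borel,
lower semicontinuous in $x$, with $m\ge M\nabla u$, and let $A>\|m\|_{L^2_T}$.
Denote by $\Gamma$ the set of integral curves $z$ of $u$ with
$\|m(\cdot,z)\|_{L^2(I)}\le A$, and put $G_t=\{z(t):z\in\Gamma\}$. Then $G_t$ is
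periodic and nonempty, $\{(t,x):x\in G_t\}$ is closed, and
\begin{equation}\label{holder}
|z(t)-z(s)|\le CA|t-s|^{1/2}\qquad(z\in\Gamma).
\end{equation}
For almost every $y$, either $X(\cdot,y)\in\Gamma$, or
$\|m(\cdot,X(\cdot,y))\|_{L^2(I)}>A$ and $X(t,y)\notin G_t$ for all $t$.
\end{lemma}
\begin{proof}
Chebyshev's inequality gives $\Gamma\ne\emptyset$, and $|u|\le Cm$ gives
\eqref{holder}. A uniform limit of curves of $\Gamma$ satisfies the same bound
on $m$ by Fatou's lemma, and is then an integral curve by \eqref{haj}.
Closedness follows from Ascoli's theorem. The last assertion follows from
\eqref{gron}, since $m$ is integrable along almost every trajectory.
\end{proof}

The next lemma extends a bound from a closed family of trajectories to all
trajectories.

\begin{lemma}\label{cone}
Let $I=[t_0,t_1]$. Let $v\in L^2(I;H^1)$ be divergence free and satisfy
\eqref{two}, and let $Y$ be its flow from time $t_0$. Let $\Gamma$ be a nonempty
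family of integral curves of $v$ with closed sections $G_t$. Assume that for
each $z\in\Gamma$ there is a function $H_z$ with $\|H_z\|_{L^2(I)}\le A$ and
\begin{equation}\label{nt}
n(t,x)\le H_z(t)\quad\text{whenever}\quad|x-z(t)|\le4\dist(x,G_t).
\end{equation}
If $A|I|^{1/2}\le1/4$, then $\|n(\cdot,Y(\cdot,y))\|_{L^2(I)}\le A$ for almost
every $y$. Moreover $Y(t,\cdot)$ has a representative which is a homeomorphism
with bi-Lipschitz constant $2$, and $Y(t,z(t_0))=z(t)$ for all $z\in\Gamma$.
\end{lemma}
\begin{proof}
By \eqref{nt}, the integral of $n$ along any curve of $\Gamma$ is at most $1/4$.
Let $x(t)$ be an integral curve along which $n$ is integrable. If
$x(t_0)\in G_{t_0}$, then $x\in\Gamma$. Otherwise choose $z\in\Gamma$ with
$|x(t_0)-z(t_0)|=\dist(x(t_0),G_{t_0})=:\rho$. Let $t^*\in I$ be the largest
time with $\int_{t_0}^{t^*}n(t,x(t))\dd t\le1/3$. On $[t_0,t^*]$, by
\eqref{gron}, the distance from $x(t)$ to any curve of $\Gamma$ changes by a
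factor at most $e^{7/12}<2$. Hence $|x(t)-z(t)|\le2\rho\le4\dist(x(t),G_t)$, and
$n(t,x(t))\le H_z(t)$ on this interval. The integral is therefore at most $1/4$,
so $t^*=t_1$. The remaining assertions follow from \eqref{gron} and extension by
continuity.
\end{proof}

We turn to the heat kernel. Put
\[
\Bb F(t)=\int_0^te^{(t-s)\Delta}\PP\Div F(s)\dd s.
\]
The kernel of $\Bb$ is bounded by $C(\sqrt t+|x|)^{-d-1}$, where $|x|$ is the
distance to $0$ in $\TT^d$. For $t\le1$ this is the periodized Oseen estimate
\cite{LR}, and for $t\ge1$ the kernel decays exponentially. The
Hardy--Littlewood--Sobolev inequality and maximal regularity \cite{LR} give,
uniformly in $T$,
\begin{equation}\label{hls}
\|\Bb F\|_{L^q_T}\le C\|F\|_{L^r_T}\ \ \Big(\frac1r=\frac1q+\frac1{d+2}<1\Big),
\qquad\|\nabla\Bb F\|_{L^q_T}\le C\|F\|_{L^q_T}\ \ (1<q<\infty).
\end{equation}
Let $Q_r=Q_r(t,x)=(t-r^2,t)\times B(x,r)\subset\RR\times\TT^d$. The following
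lemma is a case of Adams' inequality \cite{Ad}, proved by Hedberg's method
\cite{He}.

\begin{lemma}\label{adams}
Let $F$ vanish for $t\notin(0,T)$, with $\|F\|_{L^2_T}\le E$ and
$\|F\|_{L^2(Q_r)}\le Lr^{d/2}$ for all cylinders. If $2+4/d\le q<\infty$ and
$\alpha=(2+4/d)/q$, then $\|\Bb F\|_{L^q_T}\le C_qL^{1-\alpha}E^\alpha$.
\end{lemma}
\begin{proof}
We have $|\Bb F|\le C\sum_rr^{-d-1}\int_{Q_r}|F|$, where $r$ is dyadic. Each
term is at most $CrF^*$, where $F^*$ is the parabolic maximal function. It is
also at most $Cr^{-d/2}\|F\|_{L^2(Q_r)}\le CL'r^{-s}$, where $s=2/(q-2)\le d/2$
and $L'=L^{1-2s/d}E^{2s/d}$. Summing the smaller of the two bounds gives
$|\Bb F|\le C(F^*)^{2/q}(L')^{1-2/q}$. We conclude with
$\|F^*\|_{L^2}\le CE$.
\end{proof}

\begin{lemma}\label{integ}
Let $T<\infty$, and let $u,b\in L^\infty(\RR_+;H)\cap L^2(\RR_+;V)$ with
$b\in L^{d+2}_T$. Let $X$ be the flow of $b$, and $\mu(t,X(t,y))=a(y)\in(0,1]$.
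Assume that $N_XDu\le\ell$ almost everywhere on $\{a<1\}$, and that
\[
\partial_tu=\PP\Div(2\mu Du-u\otimes b),\qquad u(0)=u_0\in C^\infty.
\]
Then $u\in L^q_T$ for all $q<\infty$. If $d=3$, there are absolute constants
$c_1,C$ such that
\begin{equation}\label{L5}
\|b\|_{L^5_T}\le c_1\quad\Longrightarrow\quad
\|u\|_{L^5_T}\le C\|u_0\|_{H^1}+C\big(\ell\,\|Du\|_{L^2_\infty}^2\big)^{1/3}.
\end{equation}
\end{lemma}
\begin{proof}
With $F=2(\mu-1)Du\,\mathbf 1_{(0,T)}$, we have on $(0,T)$
\begin{equation}\label{duh}
u=e^{t\Delta}u_0+\Bb F-\Bb(u\otimes b).
\end{equation}
Let $Z$ be the set of labels $y$ whose trajectory meets $Q_r(t,x)$ at a time in
$(0,T)$. Then $\|F\|_{L^2(Q_r)}^2\le4\ell^2|Z|$. For $r<1/4$, take a cut-off
$\chi$ equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$, with
$|\nabla\chi|\le C/r$. Bounding the supremum of $\chi$ along a trajectory by one
value plus its total variation, we get
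\[
|Z|\le\int\chi+\int_{(t-r^2,t)\cap(0,T)}\int|b||\nabla\chi|
\le Cr^d\big(1+\|b\|_{L^{d+2}_T}\big).
\]
For $r\ge1/4$ this bound is trivial. By Lemma \ref{adams}, $\Bb F\in L^q_T$ for
all $q<\infty$. If $d=3$ and $\|b\|_{L^5_T}\le1$, the lemma gives
$\|\Bb F\|_{L^5_T}\le C\ell^{1/3}\|Du\|_{L^2_\infty}^{2/3}$.

By \eqref{hls}, the operator $v\mapsto\Bb(v\otimes b)$ has norm at most
$C_q\|b\|_{L^{d+2}_T}$ on $L^q_T$ for $2\le q<\infty$. If this is at most $1/2$
for the exponents $2$ and $q$, then \eqref{duh} is solved by the same Neumann
series in both spaces. This proves \eqref{L5}. In general we split $(0,T)$ into
finitely many intervals on which $b$ has small norm, and apply the argument on
each in turn. The contribution of the preceding intervals belongs to $L^q$ by
\eqref{hls}.
\end{proof}

\section{Existence of solutions with a self-adjusted viscosity}

In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the
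scalar product of $L^2_\infty$, and $\Vv=L^2(\RR_+;V)$. Fix a function $\mu_0$
with $0<\mu_*\le\mu_0\le K$, and two thresholds $\lambda,\Lambda>0$. With
$\phi(s)=\min\{1,(s-1)_+\}$, we define
\[
\Psi(y,h,\gamma)=\mu_0(y)+(K-\mu_0(y))\max\{\phi(h/\lambda),\phi(\gamma/\Lambda)\}.
\]
Given a flow $X$ and $v\in\Vv$, we set $h=N_XDv$. We look for a stress $S$ and a
function $\gamma\in L^2(\TT^d)$ such that
\begin{align}
S(t,X(t,y))&=2\Psi(y,h(y),\gamma(y))\,Dv(t,X(t,y)),\label{S}\\
\gamma&=N_XM\big(|\nabla v|+|\pi|\big),\qquad\pi=\Delta^{-1}\Div\Div S.\label{gam}
\end{align}
The dependence on $\gamma$ is what will give regularity, but it is not monotone.
The dependence on $h$ is monotone, and it switches off the dependence on
$\gamma$ wherever the strain is large.

\begin{lemma}\label{mono}
There are constants $C_K$ and $\Lambda_0=\Lambda_0(\mu_*,K,\lambda)$ such that,
for $\Lambda\ge\Lambda_0$, system \eqref{S}--\eqref{gam} has a unique solution,
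and $\|\gamma\|_{L^2}\le C_K\|Dv\|$. The stress $S=S_X(v)$ satisfies
\begin{gather*}
\|S_X(v)-S_X(v')\|\le C_K\|D(v-v')\|,\\
\langle S_X(v)-S_X(v'),D(v-v')\rangle\ge\mu_*\|D(v-v')\|^2.
\end{gather*}
If $X_n\to X$ in measure, locally uniformly in time, then $S_{X_n}(v)\to S_X(v)$
in $L^2_\infty$.
\end{lemma}
\begin{proof}
Fix $y$, and consider $\sigma(\xi,\gamma)=2\Psi(y,|\xi|,\gamma)\xi$ for $\xi$ in
the Hilbert space $L^2(\RR_+;\RR^{d\times d})$. The function $\Psi-\mu_*$ is
nonnegative and nondecreasing in $|\xi|$. Hence $\sigma-2\mu_*\xi$ is the
gradient of a convex function of $\xi$, and
\begin{equation}\label{m1}
(\sigma(\xi,\gamma)-\sigma(\xi',\gamma),\xi-\xi')\ge2\mu_*|\xi-\xi'|^2.
\end{equation}
The function $\Psi$ has Lipschitz constants $K/\lambda$ in $h$ and $K/\Lambda$
in $\gamma$, and equals $K$ for $h\ge2\lambda$. Therefore, with
$\ee_0=4K\lambda/\Lambda$,
\begin{equation}\label{m2}
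|\sigma(\xi,\gamma)-\sigma(\xi',\gamma)|\le6K|\xi-\xi'|,\qquad
|\sigma(\xi,\gamma)-\sigma(\xi,\gamma')|\le\ee_0|\gamma-\gamma'|.
\end{equation}
Let $S,S'$ be given by \eqref{S} from $(v,\gamma)$ and $(v',\gamma')$, and let
$g,g'$ be the corresponding right-hand sides of \eqref{gam}. Integrating
\eqref{m2} in $y$, and using the $L^2$ bounds for $M$ and the Riesz transforms,
we find
\begin{gather*}
\|S-S'\|\le6K\|D(v-v')\|+\ee_0\|\gamma-\gamma'\|_{L^2},\\
\|g-g'\|_{L^2}\le C\big(\|D(v-v')\|+\|S-S'\|\big).
\end{gather*}
If $\ee_0$ is small, $\gamma\mapsto g$ is a contraction. Its fixed point
satisfies $\|\gamma-\gamma'\|_{L^2}\le C_K\|D(v-v')\|$ and vanishes for $v=0$.
This gives the first two estimates. By \eqref{m1} and \eqref{m2},
\[
\langle S-S',D(v-v')\rangle\ge(2\mu_*-\ee_0C_K)\|D(v-v')\|^2,
\]
which gives the third when $\Lambda$ is large. Finally, for fixed $(v,\gamma)$,
both $S$ and $g$ depend continuously on $X$, by the remark after Theorem
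\ref{DL}. Since the contraction is uniform, so does its fixed point.
\end{proof}

We now solve
\begin{equation}\label{eq}
\partial_tu=\PP\Div\big(S_X(u)-u\otimes b\big),\qquad u(0)=u_0,\qquad
X\text{ the flow of }b.
\end{equation}
The operator $S_X$ involves all times at once. Nevertheless, for a solution $u$
we have $S_X(u)=2\mu Du$, where
\begin{equation}\label{mut}
\mu(t,X(t,y))=\tilde\mu_0(y):=\Psi(y,h(y),\gamma(y))\in[\mu_0(y),K].
\end{equation}
Thus $\mu$ is an ordinary transported viscosity.

\begin{prop}\label{exist}
Let $\theta_0\in\Theta$ be bounded, $u_0\in\Uu$ smooth, and
$\mu_0=\nu(\theta_0)$. In cases (A) and (B) let $\mu_*=\min\nu$ and $K=\max\nu$.
In case (C) let $K=C_1\lambda^{2/3}$, where $C_1$ is a large constant depending
only on $\mu_*$ and $\|u_0\|_{L^2}$. If $\lambda$ is large enough and
$\Lambda\ge\Lambda_0$, then \eqref{eq} with $b=u$ has a solution
$u\in\Vv\cap C(\RR_+;H)\cap L^{d+2}_\infty$. It satisfies \eqref{energy} with
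equality.
\end{prop}
\begin{proof}
\textsc{Step 1: A given drift.} Let $b\in\Vv$ be bounded, and let $k>0$. For
$v\in\Vv$, let $u\in\Vv$ solve the linear problem
\[
\partial_tu-\PP\Div(kDu-u\otimes b)=\PP\Div(S_X(v)-kDv),\qquad u(0)=u_0.
\]
The energy estimate and Lemma \ref{mono} give
\[
k\|D(u-u')\|\le(k^2-2k\mu_*+C_K^2)^{1/2}\|D(v-v')\|.
\]
For large $k$ the map $v\mapsto u$ is a contraction, so \eqref{eq} has a unique
solution. It satisfies the energy equality. As $u\in\Vv$, the norm
$\|u(t)\|_{L^2}$ tends to zero along a sequence of times, and so
\begin{equation}\label{tot}
\|u(t)\|_{L^2}\le\|u_0\|_{L^2},\qquad
2\mu_*\|Du\|^2\le\langle S_X(u),Du\rangle=\tfrac12\|u_0\|_{L^2}^2.
\end{equation}

\step{Step 2: Stability.} Let $u_n$ be the solutions for drifts $b_n$ as in
Step 1, and put $S_n=S_{X_n}$. Suppose that $b_n\to b\in\Vv$ in $L^2_T$ and that
$u_n\otimes b_n$ is bounded in $L^2_T$, for every finite $T$. By the
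Aubin--Lions lemma, along a subsequence, $u_n\to u$ in each $L^2_T$ and weakly
in $\Vv$, while $S_n(u_n)\rightharpoonup S$. Then
$\partial_tu=\PP\Div(S-u\otimes b)$, with $u\otimes b\in L^2_T$. We may test
this equation with $u$, which gives $u\in C(\RR_+;H)$, the energy equality, and
$\langle S,Du\rangle=\frac12\|u_0\|_{L^2}^2$. Comparing with \eqref{tot}, we get
$\langle S_n(u_n),D(u_n-u)\rangle\to0$. Since $S_n(u)\to S_X(u)$ strongly,
\[
\mu_*\|D(u_n-u)\|^2\le\langle S_n(u_n)-S_n(u),D(u_n-u)\rangle\to0.
\]
Hence $S=S_X(u)$, and $u$ solves \eqref{eq} with drift $b$.

\step{Step 3: The mollified problem.} Let $j_\ee$ be a standard mollifier in
$x$. To $v$ we associate the solution of \eqref{eq} with $b=j_\ee*v$. For a
suitable $C_\ee$, this map preserves the convex set
\[
\big\{v:\ \|v\|_{L^\infty(\RR_+;H)}\le\|u_0\|_{L^2},\quad
4\mu_*\|Dv\|^2\le\|u_0\|_{L^2}^2,\quad
\|\partial_tv\|_{L^2(\RR_+;V')}\le C_\ee\big\}.
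\]
This set is compact in $L^2_{loc}(\RR_+;H)$, and the map is continuous on it by
Step 2. The Schauder--Tychonoff theorem provides a solution $u_\ee$ of
\eqref{eq} with $b=j_\ee*u_\ee$.

\step{Step 4: Estimates independent of $\ee$.} We claim that $u_\ee$ is bounded
in $L^{d+2}_\infty$. In case (A) this follows from \eqref{tot} and
Ladyzhenskaya's inequality. In the other cases we drop the index $\ee$. Note
that $\|b\|_{L^5_T}$ is finite, continuous in $T$, and at most $\|u\|_{L^5_T}$.

In case (B) we have $u=e^{t\Delta}u_0+\mathcal Lu$, where
$\mathcal Lv=\Bb(2(\mu-1)Dv-v\otimes b)$. By \eqref{hls}, $\mathcal L$ has norm
at most $C(c_0+\|b\|_{L^5_T})$ for each of the two norms
\[
\|\nabla v\|_{L^2_T}+\|v\|_{L^{10/3}_T},\qquad
\|\nabla v\|_{L^{5/2}_T}+\|v\|_{L^5_T}.
\]
The first is finite for $u$. If $c_0$ is small and $\|b\|_{L^5_T}\le3c_0$, the
Neumann series therefore gives $\|u\|_{L^5_T}\le2\|u_0\|_*\le2c_0$. By
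continuity this holds for all $T$.

In case (C) we take $\lambda$ so large that $K\ge\sup\mu_0$, and rescale:
\begin{equation}\label{scal}
(u^K,b^K,\mu^K)(t,x)=K^{-1}(u,b,\mu)(t/K,x).
\end{equation}
Since $\tilde\mu_0=K$ where $h\ge2\lambda$, Lemma \ref{integ} applies with
$\ell=2\lambda K^{-1/2}$. Also $\|Du^K\|^2\le\|u_0\|_{L^2}^2/(4\mu_*K)$. Thus
$\|b^K\|_{L^5_T}\le c_1$ implies
\[
\|u^K\|_{L^5_T}\le\frac CK\|u_0\|_{H^1}
+C\Big(\frac{\|u_0\|_{L^2}^2}{\mu_*C_1^{3/2}}\Big)^{1/3}\le\frac{c_1}2,
\]
provided $C_1$ and $\lambda$ are large. By continuity this holds for all $T$,
and the claim is proved.

It follows that $u_\ee\otimes(j_\ee*u_\ee)$ is bounded in each $L^2_T$. By the
Aubin--Lions lemma, a subsequence of $u_\ee$ and of $j_\ee*u_\ee$ converges to
the same limit $u$ in each $L^2_T$. Step 2 concludes the proof.
\end{proof}

\section{Regularity of the self-adjusted solutions}

\begin{prop}\label{regular}
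The solution of Proposition \ref{exist}, with the viscosity \eqref{mut}, is
Lagrangian regular.
\end{prop}
\begin{proof}
By the scaling \eqref{scal}, which only changes the values of the thresholds, we
may assume $K=1$. Fix a finite $T$. Constants may depend on $T$ and on the
solution. Lemma \ref{integ} with $b=u$ gives $u\in L^q_T$ for all $q<\infty$.

\step{Step 1: The good trajectories.} Let $m=M(|\nabla u|+|\pi|)$, with $\pi$ as
in \eqref{gam}, so that $\gamma=N_Xm$. Apply Lemma \ref{good} with some
$A>\max\{2\Lambda,\|m\|_{L^2_T}\}$. If $\tilde\mu_0(y)\ne1$, then
$\gamma(y)<2\Lambda$, and hence $X(\cdot,y)\in\Gamma$ for almost every such $y$.
Therefore
\begin{equation}\label{const}
\mu(t,\cdot)=1\quad\text{almost everywhere outside }G_t.
\end{equation}

\step{Step 2: The other trajectories.} Let $\rho=\dist(x,G_t)>0$ and $r=c\rho$.
If $c$ is small in terms of $A$, then $r\le1/4$ and, by \eqref{holder}, no curve
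of $\Gamma$ meets $\overline{Q_r(t,x)}$. By \eqref{const}, the viscosity is $1$
in this cylinder, and $\pi(t,\cdot)$ is harmonic in $B(x,r)$. Lemma \ref{vort}
yields
\[
\sup_{B(x,r/4)}(|\nabla u|+|\pi|)(t)\le C\Big(1+\fint_{B(x,r)}(|\nabla u|+|\pi|)(t)
+\frac1{r^2}\int_{(t-r^2)_+}^t\fint_{B(x,r)}|\nabla u|\Big).
\]
Let $z\in\Gamma$ satisfy $|x-z(t)|\le4\rho$. By \eqref{holder},
$B(x,r)\subset B(z(s),Cr)$ for $(t-r^2)_+\le s\le t$. Put $m_z(s)=m(s,z(s))$ on
$[0,T]$, extended by zero, and let $m_z^*$ be its maximal function in time. The
right-hand side above is then at most
\[
H_z(t):=C\big(1+m_z(t)+m_z^*(t)\big).
\]
The mean of $|\nabla u|+|\pi|$ over $B(x,R)$ with $R\ge r/4$ is at most
$Cm_z(t)$, because $B(x,R)\subset B(z(t),CR)$. Hence $m(t,x)\le CH_z(t)$. This
is also true when $x=z(t)$.

We have verified \eqref{nt} for $n=Cm$, and $\|H_z\|_{L^2(0,T)}$ is bounded
uniformly in $z$. Applying Lemma \ref{cone} on finitely many short intervals, we
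obtain
\begin{equation}\label{mb}
\operatorname*{ess\,sup}_y\int_0^Tm(t,X(t,y))^2\dd t<\infty.
\end{equation}

\step{Step 3: The pressure.} We have $\Pi=\pi+\pi'$, where $|\pi|\le m$ and
\[
\pi'=\int_0^\infty e^{s\Delta}\Div\Div(u\otimes u)\dd s.
\]
The part $s\ge1$ is bounded by $C\|u(t)\|_{L^2}^2$. For $s\le1$, since
$\Div u=0$, we may replace $u$ by $v=u-u_{B(x,\sqrt s)}$. At the point $x$ the
integrand is then at most
\[
\frac Cs\,e^{2s\Delta}|v|^2
\le\frac Cs\big(e^{2s\Delta}|v|\big)^{1/2}\big(e^{2s\Delta}|v|^3\big)^{1/2}
\le\frac Cs\big(\sqrt s\,m\big)^{1/2}\big(s^{-d/8}\|u(t)\|_{L^{12}}^3\big)^{1/2}.
\]
This is integrable at $s=0$, since $d<4$. Thus
$|\pi'|^2\le C+Cm\|u(t)\|_{L^{12}}^3$. Now \eqref{reg} follows from \eqref{mb}
and $u\in L^{12}_T$.
\end{proof}

\section{Uniqueness and proof of Theorem \ref{main1}}

\begin{prop}\label{unique}
A Lagrangian regular solution $(\bar\theta,\bar u)$ coincides with every Leray
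solution $(\theta,u)$ having the same data.
\end{prop}

The difference $u-\bar u$ is not a useful quantity, since a small displacement
of a rough viscosity changes the stress by a large amount. We compare $u$
instead with $\bar u$ composed with a map that matches the two viscosities on
most of the torus.

\begin{proof}
Suppose that the solutions agree on $[0,t_0]$. Since $\bar u$ satisfies the
energy equality, $u$ satisfies the energy inequality starting from $t_0$. By
weak continuity and a shift of time, it is enough to prove that $u=\bar u$ on
some interval $I=[0,\tau]$, with $\tau\le1$.

Let $X,\bar X$ be the two flows, $m=M\nabla u$ and
$\bar m=M\nabla\bar u+|\bar\Pi|$. Choose $L$ such that
$\|\bar m(\cdot,\bar X(\cdot,y))\|_{L^2(0,1)}\le L$ almost everywhere. Below,
$\|\cdot\|_q$ is the norm of $L^q_\tau$. Constants may depend on $L$, on
$\|u_0\|_{L^2}$ and on the bounds of the viscosity. They do not depend on $\tau$
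or on the large number $A>1+\|m\|_{L^2_\infty}$, which will be chosen later. We
always take $(A+L)\sqrt\tau$ smaller than a suitable absolute constant.

\step{Step 1: The matching map.} Define $\Gamma$ and $G_t$ by Lemma \ref{good},
applied to $u$, $m$ and $A$ on $I$. Let $\tilde u(t)$ be the truncation of
$u(t)$ relative to $G_t$ given by Lemma \ref{trunc}. It satisfies \eqref{two}
with
\[
n(t,x)=C\sup_{r>\dist(x,G_t)}\fint_{B(x,r)}|\nabla u(t)|\le Cm(t,x).
\]
The curves of $\Gamma$ are integral curves of $\tilde u$, and \eqref{nt} holds
with $H_z=Cm(\cdot,z)$. By Lemma \ref{cone}, the flow $\tilde X$ of $\tilde u$
has bi-Lipschitz constant $2$. It maps $G_0$ onto $G_t$, and agrees with $X$
almost everywhere on $G_0$. By \eqref{gron}, $\bar X$ also has bi-Lipschitz
constant $2$. We define
\[
\Phi_t=\bar X(t,\cdot)\circ\tilde X(t,\cdot)^{-1},\qquad
U=\bar u\circ\Phi,\qquad W=\PP U,\qquad w=u-W.
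\]
The map $\Phi_t$ is bi-Lipschitz and measure preserving, and
\begin{equation}\label{match}
\mu=\bar\mu\circ\Phi\quad\text{almost everywhere on }G_t.
\end{equation}
Let $\chi(t,\cdot)$ be the indicator function of the complement of $G_t$. Its
integral $\beta$ over $\TT^d$ does not depend on $t$. We shall estimate
\[
E=\|\nabla w\|_2+\sup_I\|w\|_{L^2},\qquad
\kappa=\Big\|\sup_{t\in I}|\nabla\tilde X-\nabla\bar X|\Big\|_{L^2(\TT^d)},\qquad
\sigma=\|\chi m\|_2.
\]

\step{Step 2: Estimates on the flows.} Change variables by $\tilde X$, and
integrate first in time. Since
$|\nabla\Phi-\mathrm{Id}|\circ\tilde X\le C|\nabla\tilde X-\nabla\bar X|$, we get
\begin{equation}\label{key}
\big\|(\bar m\circ\Phi)|\nabla\Phi-\mathrm{Id}|\big\|_2\le C\kappa,\qquad
\|(\bar m\circ\Phi)\chi\|_2\le C\sqrt\beta.
\end{equation}
Hence $\|\nabla U-(\nabla\bar u)\circ\Phi\|_2\le C\kappa$. Taking the trace
gives $\|\nabla(U-W)\|_2=\|\Div U\|_2\le C\kappa$, and so
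\begin{equation}\label{gradW}
\|\nabla W-(\nabla\bar u)\circ\Phi\|_2\le C\kappa,\qquad
\|\nabla u-(\nabla\bar u)\circ\Phi\|_2\le E+C\kappa.
\end{equation}
We have $M(f\circ\Phi)\le C(Mf)\circ\Phi$ for any $f$. Thus \eqref{key} and
\eqref{gradW} give the first of the inequalities
\begin{equation}\label{sig}
\sigma\le C(E+\kappa+\sqrt\beta),\qquad\sqrt\beta\le\sigma/A.
\end{equation}
The second follows from the last assertion of Lemma \ref{good}. By the chain
rule for bi-Lipschitz maps, for almost every $y$,
\[
\partial_t(\nabla\tilde X-\nabla\bar X)
=\big(\nabla\tilde u-(\nabla\bar u)\circ\Phi\big)(\tilde X)\,\nabla\tilde X
+\nabla\bar u(\bar X)\,(\nabla\tilde X-\nabla\bar X).
\]
Moreover $|\nabla\tilde u-\nabla u|\le C\chi m$. Gronwall's lemma and
\eqref{gradW} yield
\begin{equation}\label{kap}
\kappa\le C\sqrt\tau\,(E+\kappa+\sigma).
\end{equation}

\step{Step 3: The relative energy.} Put
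$\bar\Sigma=2\bar\mu D\bar u-\bar\Pi\,\mathrm{Id}$. For a smooth field
$\varphi$, the field $\varphi\circ\Phi^{-1}$ is Lipschitz in $x$, and
\[
(\partial_t+\bar u\cdot\nabla)(\varphi\circ\Phi^{-1})
=(\partial_t\varphi+\tilde u\cdot\nabla\varphi)\circ\Phi^{-1}.
\]
It therefore belongs to $H^1(I\times\TT^d)$ and may be used to test the equation
of $\bar u$. This gives
\[
\partial_tU=\Div\big((\bar\Sigma\circ\Phi)(\nabla\Phi)^{-T}-U\otimes\tilde u\big).
\]
Applying $\PP$, we obtain $W(0)=u_0$ and
\[
\partial_tW=\PP\Div(2\mu DW-W\otimes u+R_1+R_2),
\]
where
\begin{align*}
R_1&=(\bar\Sigma\circ\Phi)\big((\nabla\Phi)^{-T}-\mathrm{Id}\big)
+2(\bar\mu D\bar u)\circ\Phi-2\mu DW,\\
R_2&=U\otimes(u-\tilde u)-(U-W)\otimes w-(U-W)\otimes W.
\end{align*}
The energy space embeds in $L^{10/3}_\tau$, so $u$ and $\tilde u$ belong to
$L^{10/3}_\tau$, while $U,W\in L^{15}_\tau$. Hence $\partial_tW\in L^2(I;V')$
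and $W\in L^2(I;V)\cap L^5_\tau$. After mollification, $W$ is an admissible test
field for $u$, and its own equation may be tested with $W$ and $u$. We add these
three identities to \eqref{energy}. The convective terms cancel, and
\[
\frac12\|w(t)\|_{L^2}^2+2\int_0^t\!\!\int\mu|Dw|^2
\le\int_0^t\!\!\int(R_1+R_2):\nabla w.
\]
Thus $E\le C(\|R_1\|_2+\|R_2\|_2)$. By \eqref{match}, \eqref{key} and
\eqref{gradW},
\[
\|R_1\|_2\le C(\kappa+\sqrt\beta).
\]

To estimate $R_2$, let $\omega_\tau=\|\bar u\|_{15}$, which tends to zero with
$\tau$. Then $\|U\|_{15}+\|W\|_{15}\le C\omega_\tau$, and H\"older's inequality
gives
\[
\|R_2\|_2\le C\omega_\tau\big(\|u-\tilde u\|_{30/13}+\|w\|_{10/3}+\|U-W\|_{5/2}\big).
\]
The middle term is at most $CE$. For the first, note that
$\dist(x,G_t)\le C\beta^{1/d}\le C\beta^{1/3}$ and $\sqrt\beta\le\sigma\le C$.
Lemma \ref{trunc} then gives $\|u-\tilde u\|_2\le C\sigma^{5/3}$ and
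$\|u-\tilde u\|_{10/3}\le C$. By interpolation,
$\|u-\tilde u\|_{30/13}\le C\sigma^{10/9}\le C\sigma$.

For the last term, the field $(\nabla\Phi)^{-1}U$ is divergence free by Piola's
identity. Therefore
\[
U-W=(\mathrm{Id}-\PP)\big((\mathrm{Id}-(\nabla\Phi)^{-1})U\big),
\]
and its norm in $L^{15}(I;L^{30/17})$ is at most $C\kappa\omega_\tau$. By Step 2
its norm in $L^2(I;L^6)$ is at most $C\kappa$. Taking $\omega_\tau\le1$ and
interpolating halfway, we bound its norm in $L^{60/17}(I;L^{30/11})$, and hence
in $L^{5/2}_\tau$, by $C\kappa$. Altogether,
\begin{equation}\label{E}
E\le C(\kappa+\sqrt\beta)+C\omega_\tau(E+\kappa+\sigma).
\end{equation}

\step{Step 4: Conclusion.} Inequalities \eqref{sig}, \eqref{kap} and \eqref{E}
give
\[
E+\kappa+\sigma\le C\big(A^{-1}+\sqrt\tau+\omega_\tau\big)(E+\kappa+\sigma).
\]
We choose $A$ large and then $\tau$ small, and get $E=\kappa=\sigma=\beta=0$.
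The closed set $G_t$ has full measure, so $\tilde u=u$. The difference
$\tilde X-\bar X$ does not depend on $y$, and it vanishes because $u$ and
$\bar u$ have zero mean. Hence $\Phi$ is the identity and $u=W=\bar u$ on $I$.
The flows, and so the temperatures, agree as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $u$ and $\tilde\mu_0$ be given by Proposition \ref{exist}. We have
$\tilde\mu_0=\mu_0$ outside $Z=\{h>\lambda\}\cup\{\gamma>\Lambda\}$. The energy
equality gives $\int\tilde\mu_0h^2\le\frac14\|u_0\|_{L^2}^2$. Together with
Lemma \ref{mono}, this yields
\[
\int_{\{h>\lambda\}}\tilde\mu_0\le\frac{\|u_0\|_{L^2}^2}{4\lambda^2},\qquad
|\{\gamma>\Lambda\}|\le\frac{C_K^2\|u_0\|_{L^2}^2}{4\mu_*\Lambda^2}.
\]
So $|Z|$ is as small as we wish if we choose first $\lambda$ and then $\Lambda$
large.

In cases (A) and (B), we put $\tilde\theta_0=\theta_0$ outside $Z$, and
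$\tilde\theta_0=\min\{s\in J:\nu(s)=\tilde\mu_0\}$ on $Z$. This is a measurable
function, and $\|\tilde\theta_0-\theta_0\|_{L^1}\le|J||Z|$. In case (C) we put
$\tilde\theta_0=\tilde\mu_0$. Then
\[
\|\tilde\theta_0-\theta_0\|_{L^p}^p
\le K^{p-1}\frac{\|u_0\|_{L^2}^2}{4\lambda^2}+K^p|\{\gamma>\Lambda\}|.
\]
The first term tends to zero as $\lambda\to\infty$, because $K=C_1\lambda^{2/3}$
and $p<4$. The second is then made small by the choice of $\Lambda$.

In each case $\nu(\tilde\theta_0)=\tilde\mu_0$. So $u$, together with the
transport of $\tilde\theta_0$ by its flow, is a Leray solution. Propositions
\ref{regular} and \ref{unique} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We begin with the usual compactness property (compare \cite{Lions}).

\begin{lemma}\label{compact}
Let $(\theta_n,u_n)$ be Leray solutions whose data converge in
$\Theta\times\Uu$. A subsequence converges to a Leray solution $(\theta,u)$ with
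the limiting data, in the following sense. For every finite $T$,
$\theta_n\to\theta$ in $C([0,T];L^p)$, $u_n\to u$ in
$L^2_T\cap C([0,T];H^{-1})$, and
$\sqrt{\mu_n}Du_n\rightharpoonup\sqrt\mu Du$ in $L^2_T$.
\end{lemma}
\begin{proof}
By \eqref{energy}, $u_n$ is bounded in $L^\infty(\RR_+;H)\cap L^2(\RR_+;V)$, and
$\mu_nDu_n$ in $L^2(\RR_+;L^1)$. So $\partial_tu_n$ is bounded in
$L^2(0,T;H^{-3})$, and the Aubin--Lions lemma gives the convergence of $u_n$.
The flows converge by Theorem \ref{DL}. As they preserve the measure,
$\theta_n\to\theta$ in $C([0,T];L^p)$ and $\sqrt{\mu_n}\to\sqrt\mu$ in $L^2_T$.
This identifies the weak limits of $\sqrt{\mu_n}Du_n$ and of $\mu_nDu_n$. The
inequality \eqref{energy} passes to the limit by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Bounded functions are dense in $\Theta$. Smooth fields are dense in $\Uu$, since
mollification does not increase $\|\cdot\|_*$. Hence the data
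$(\tilde\theta_0,u_0)$ produced by Theorem \ref{main1} are dense in
$\Theta\times\Uu$. By Lemma \ref{compact}, every datum has a Leray solution.

Let $\delta_u(t)\ge0$ be the difference between the two sides of \eqref{energy}.
For $k\ge1$, let $\Gg_k$ be the set of data all of whose Leray solutions
$(\theta,u)$, $(\theta',u')$ satisfy
\[
\|u-u'\|_{L^2_k}<1/k,\qquad\delta_u(t)<1/k\quad\text{for all }t\le k.
\]
For a sequence as in Lemma \ref{compact} and $t_n\to t$, we have
$u_n(t_n)\rightharpoonup u(t)$ in $L^2$. Both terms on the left of
\eqref{energy} are lower semicontinuous along this sequence, so
$\limsup\delta_{u_n}(t_n)\le\delta_u(t)$. It follows that the complement of
$\Gg_k$ is closed. Each $\Gg_k$ contains the data of Theorem \ref{main1}. By
Baire's theorem, $\Gg=\bigcap_k\Gg_k$ is a dense $G_\delta$ set, and (i) holds
on it. For fixed smooth $u_0$, the sections of $\Gg_k$ are open and dense in
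$\Theta$, again by Theorem \ref{main1}. This proves the last assertion.

In the situation of (ii), uniqueness implies that the whole sequence converges
as in Lemma \ref{compact}. Let $t_n\to t$. Since $\delta_{u_n}(t_n)\ge0$ and
$\delta_u(t)=0$, each of the two lower semicontinuous terms in \eqref{energy}
must converge. Therefore $u_n(t_n)\to u(t)$ in $L^2$, which gives convergence in
$C([0,T];L^2)$. Likewise $\sqrt{\mu_n}Du_n\to\sqrt\mu Du$ strongly in $L^2_T$.
Finally $\mu_n^{-1/2}$ is bounded and converges in measure, so $Du_n\to Du$ in
$L^2_T$.
\end{proof}

\appendix
\section{Two local lemmas}

The first lemma is a quantitative form of Serrin's interior regularity argument
\cite{Se}.

\begin{lemma}\label{vort}
Let $(\theta,u)$ be a Leray solution with smooth $u_0$, and $u\in L^q_T$ for
some $q>d+2$. Let $t\le T$ and $r\le1/4$, and suppose that $\mu=1$ almost
everywhere in $Q=Q_r(t,x)\cap(\RR_+\times\TT^d)$. Then
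\[
\|\nabla u(t)\|_{L^\infty(B(x,r/4))}
\le C\Big(1+\fint_{B(x,r)}|\nabla u(t)|+r^{-d-2}\int_Q|\nabla u|\Big),
\]
where $C$ depends only on $q$, $u_0$ and $\|u\|_{L^q_T}$.
\end{lemma}
\begin{proof}
In $Q$, the vorticity $\omega_{ij}=\partial_iu_j-\partial_ju_i$ solves
\[
\partial_s\omega_{ij}-\Delta\omega_{ij}
=\partial_j(u_k\omega_{ki})-\partial_i(u_k\omega_{kj}).
\]
Extend $\omega-e^{s\Delta}\omega_0$ and $u$ by zero to negative times, and
rescale $Q_r$ to $Q_1$. We obtain $\zeta\in L^2(Q_1)$ solving a system
$\partial_s\zeta-\Delta\zeta=\Div(a\zeta+f)$. Since $q>d+2$, we have
$\|a\|_{L^q}+\|f\|_{L^q}\le C$, uniformly in $r$.

Let $1/2\le R<R'\le1$. Multiply $\zeta$ by a cut-off function between $Q_R$ and
$Q_{R'}$, and use Duhamel's formula. Each application of the
Hardy--Littlewood--Sobolev inequality lowers the reciprocal of the integrability
exponent of $\zeta$ by $1/(d+2)-1/q>0$. After finitely many steps $\zeta$ is
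locally bounded. If $l<\infty$ satisfies $1/l+1/q<1/(d+2)$, the same formula
gives, for some $N$,
\[
\|\zeta\|_{L^\infty(Q_R)}\le C(R'-R)^{-N}\big(1+\|\zeta\|_{L^l(Q_{R'})}\big).
\]
Interpolate $L^l$ between $L^1$ and $L^\infty$, and absorb the $L^\infty$ norm
by the usual iteration over radii. This gives
$\|\zeta\|_{L^\infty(Q_{3/4})}\le C(1+\|\zeta\|_{L^1(Q_1)})$. The source is now
the divergence of an $L^q$ field, so the same bound holds for a H\"older norm of
$\zeta$ in $Q_{1/2}$. We conclude by the interior Schauder estimate for
$\Delta u_j=\partial_i\omega_{ij}$ at time $t$.
\end{proof}

\begin{lemma}\label{trunc}
Let $u\in V$, and let $G$ be a nonempty closed periodic set. Put
$\rho=\dist(\cdot,G)$ and $n(x)=\sup_{r>\rho(x)}\fint_{B(x,r)}|\nabla u|$. There
is a divergence-free field $\tilde u\in H^1(\TT^d)$, equal to $u$ on $G$, such
that
\begin{gather*}
|\tilde u(x)-\tilde u(x')|\le C|x-x'|(n(x)+n(x')),\\
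|\tilde u-u|\le C\rho M\nabla u,\qquad|\tilde u|\le CMu\quad\text{almost everywhere}.
\end{gather*}
The constants depend only on $d$. If $u$ and $\rho$ depend measurably on time,
so does $\tilde u$.
\end{lemma}
\begin{proof}
Let $j$ be an even mollifier supported in the unit ball, and set
\[
\delta=c\sum_{k\in\mathbb Z}2^{-k}\,j_{2^{-k-2}}*\mathbf 1_{\{\rho>2^{-k}\}}.
\]
For small $c$ we have $c'\rho\le\delta\le\rho/4$ and $|\nabla\delta|\le1/4$.
Outside $G$, $\delta$ is smooth and $|\nabla^2\delta|\le C/\delta$. For
$|\xi|\le1$, the map $x\mapsto x+\delta(x)\xi$ is bi-Lipschitz, and the adjugate
of its gradient is
\[
P(x,\xi)=(1+\xi\cdot\nabla\delta(x))\mathrm{Id}-\xi\otimes\nabla\delta(x).
\]
We define $\tilde u=u$ on $G$, and outside $G$
\[
\tilde u(x)=\int P(x,\xi)\,u(x+\delta(x)\xi)\,j(\xi)\dd\xi.
\]
This formula also holds almost everywhere on $G$, where $\nabla\delta=0$ almost
everywhere. Hence $\Div\tilde u=0$ by Piola's identity, and
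$|\tilde u|\le CMu$.

Outside $G$ we can write $\tilde u(x)=\int k(x,x')u(x')\dd x'$. The kernel is
supported in $x'\in B_x:=B(x,\delta(x))$, and satisfies
$|k|+\delta|\nabla_xk|\le C\delta^{-d}$. Since $j$ is even,
$\int k(x,x')\dd x'=\mathrm{Id}$. The Poincar\'e inequality gives
\[
|\tilde u(x)-u_{B_x}|+\delta(x)|\nabla\tilde u(x)|\le C\delta(x)\fint_{B_x}|\nabla u|.
\]
With \eqref{haj}, this proves the bound on $\tilde u-u$. It also proves the
two-point inequality when $R=|x-x'|\le\max\{\delta(x),\delta(x')\}$, by
integration along the segment. For larger $R$, a telescoping sum of averages
gives $|\tilde u(x)-u_{B(x,R)}|\le CRn(x)$, and likewise at $x'$. Moreover
$|u_{B(x,R)}-u_{B(x',R)}|\le CRn(x)$. So the two-point inequality always holds.
It implies $\tilde u\in H^1$, because $n\le M\nabla u\in L^2$.
\end{proof}

\end{document}
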